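\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{dummy}{}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sv}{\mathcal W^{\rm sv}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bq}{\mathbf q}
\newcommand{\dd}{\mathsf d}
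\newcommand{\sL}{\mathsf L}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The Witten conjecture for Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the integrable hierarchy that governs the full descendent potential of a Hurwitz Frobenius manifold, for covers of any genus and with any pole orders.
It is given by explicit Hirota equations, which extend the reduced multi-component KP hierarchy by toroidal flows and contain a sum over filling fractions.
We prove that the total descendent potential of the topological recursion satisfies these equations in all of its times.
Conversely, every nondegenerate formal solution based at a point of the Hurwitz space is, up to a gauge factor, a tau-function of the Dubrovin--Zhang hierarchy.
Covers with one pole, for which we give Lax equations, and the Weierstrass curve are treated as examples.
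\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Witten conjecture~\cite{Wit91}, proved by Kontsevich~\cite{Kon92}, characterizes the descendent potential of a point as the KdV tau-function that satisfies the string equation.
Dubrovin and Zhang~\cite{DZ01} attached an integrable hierarchy to every semisimple Frobenius manifold, and Givental's total descendent potential~\cite{Giv01} is one of its tau-functions~\cite{BPS12}.
That hierarchy is constructed from the potential, however.
An analogue of the Witten conjecture needs an independent description of it, by Hirota or Lax equations.

A basic family of semisimple Frobenius manifolds is formed by the Hurwitz spaces of meromorphic functions on curves of genus $\fg$ with $m$ poles of orders $r_1,\dots,r_m$~\cite{Dub96}.
Their dispersionless hierarchies are the Whitham hierarchies~\cite{Kri94}.
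As far as we know, the full hierarchy has been identified only for $\fg=0$ and $m\le2$.
These cases give the Gelfand--Dickey hierarchy~\cite{Giv03}, the extended (bigraded) Toda hierarchy~\cite{DZ04,Mil07,MT08,CL13} and the extended constrained KP hierarchy~\cite{CLPS23}.

The topological recursion (TR) of Eynard and Orantin~\cite{EO07} gives partial information in every genus.
Expanding its differentials at the poles produces the TR descendent potential.
The non-perturbative version~\cite{EM11} of this series is KP integrable.
This was conjectured in~\cite{BE12,GJZ23}, and proved in~\cite{GJZ23} for one pole and in~\cite{ABDKS24} in general.
Guo and Zhang~\cite{GZ25b} derived its Virasoro constraints.
As they point out, the series describes only a sub-theory.
The Hurwitz space has dimension $N=2\fg+m-2+\sum r_i$, and $2\fg+m-1$ of its $N$ towers of descendent times are missing from the series.
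For the Weierstrass curve, two towers out of three are missing.

In this paper we find the hierarchy in all times, for all $\fg$ and all $r_1,\dots,r_m$, and we determine its solutions.

\subsection{Spectral curves and descendent times}

Let $(\Sigma,x,y)$ be a spectral curve, with $\Sigma$ compact of genus $\fg$ and with a symplectic basis of cycles $\mathfrak A_j,\mathfrak B_j$.
We assume that $x$ is meromorphic, with simple critical points $z^1,\dots,z^N$ and with poles $\infty_1,\dots,\infty_m$.
Near $\infty_i$ we write $x=\lambda_i^{r_i}$.
The function $y$ is only a formal germ at each $z^\beta$, with $dy(z^\beta)\neq0$.
Put $\Sigma^\circ=\Sigma\setminus\{\infty_i\}$.

\begin{definition}\label{def:W}
A \emph{Whitham function} is a multi-valued holomorphic function $\vp$ on $\Sigma^\circ$, of moderate growth at the poles of $x$, whose branches differ by polynomials in $x$.
We denote by $\cW$ the space of Whitham functions modulo $\C[x]$.
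\end{definition}

Such a function has increments $2\pi\ii\,a_j(x)$ along $\mathfrak A_j$ and $b_j(x)$ along $\mathfrak B_j$.
At $\infty_i$ its singular part is $q_i(x)\log\lambda_i+\xi(t^i,\lambda_i)$, where $\xi(t^i,\lambda)=\sum_{k\ge1}t^i_k\lambda^k$ and $\sum_iq_i=0$.
The branches are fixed in \S\ref{ss:whitham}.
Write $a_j=\sum a_{j,k}x^k$, and similarly for $b_j$ and $q_i$.
The \emph{times} of $\vp$ are
\[
t^i_k\ \ (k\ge1),\qquad a_{j,0},\quad q_{i,0},\qquad a_{j,k},\ b_{j,k},\ q_{i,k}\ \ (k\ge1).
\]
We call the last group \emph{toroidal}.
These times vanish exactly on the subspace $\sv$ of functions with single-valued differential.

We show in Proposition~\ref{prop:S} that the times are explicit linear combinations of the descendent times for a calibration of the Hurwitz Frobenius manifold.
The total descendent potential is
\begin{equation}\label{eq:D}
\cD(t;\hbar)=e^{W(t,t)/2\hbar^2}\,\cA_y(t;\hbar),\qquad t\in\cW.
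\end{equation}
Here $\cA_y$ is the total ancestor potential of the spectral curve, regarded as a function of germs at the critical points, and $W$ is the quadratic form of the calibration.
We omit the affine term of $\log\cD$ that comes from the dilaton shift.
If $dy$ is one of Dubrovin's primary differentials, then $\cD$ is the total descendent potential of the Hurwitz Frobenius manifold~\cite{DNOPS18}.
For other $y$, it is the potential of a cohomological field theory with vacuum in the sense of~\cite{GZ25a}.

More generally, let $c$ be a germ with coefficients in $\hbar^2\C[[\hbar^2]]$, and put
\[
\tau_{y,c}(t)=e^{W(t,t)/2\hbar^2}\,\cA_y(t+c;\hbar).
\]
Up to affine terms in the exponent, these functions arise from one another by translating the times.
They are the tau-functions of the monotone solutions of the Dubrovin--Zhang hierarchy at the point $(\Sigma,x)$, see~\cite{DZ01,BPS12}.
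We take this as the definition of a \emph{Dubrovin--Zhang tau-function}.

\subsection{Hirota equations for the descendent potential}

For $a\in\C^\fg$, let $\ba(a)\in\cW$ be the vector whose only non-zero times are $a_{j,0}=a_j$.
Define $\bq(q)$ in the same way for $q\in\C^m$ with $\sum q_i=0$.
Let $[\lambda^{-1}]_i$ have the times $t^i_k=\lambda^{-k}/k$, and no others.
Let $\sigma$ be a formal vector with independent times $\sigma^i_k$, with toroidal times, and with $a_{j,0}=q_{i,0}=0$.
We collect its toroidal times in polynomials $a^\sigma(x),b^\sigma(x),q^\sigma(x)$ without constant term.

\begin{definition}
For $\nu\in\Z^m$ with $\sum\nu_i=2$ and for $n\in\frac12\Z^\fg$, put
\[
X_{i,n}(\lambda)=\sigma-[\lambda^{-1}]_i+\ba\big(n-a^\sigma(\lambda^{r_i})\big)+\bq\big(\tfrac\nu2-e_i-q^\sigma(\lambda^{r_i})\big).
\]
The \emph{Hirota equations of type $(\fg;r_1,\dots,r_m)$} for a function $\tau$ on $\cW$ are
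\begin{equation}\label{eq:H}
\sum_{i=1}^m(-1)^{\nu_1+\dots+\nu_{i-1}}\Res_{\lambda=\infty}\lambda^{\nu_i-2}e^{2\xi(\sigma^i,\lambda)}
\sum_{n\in\Z^\fg+\delta}e^{2n\cdot b^\sigma(\lambda^{r_i})}\,\tau(t+\hbar X_{i,n})\,\tau(t-\hbar X_{i,n})\,d\lambda=0
\end{equation}
for all such $\nu$ and all $\delta\in\{0,\frac12\}^\fg$.
\end{definition}

We apply these equations to series $\tau=\exp\sum_{g\ge0}\hbar^{2g-2}F_g(t)$ with $F_g\in\C[[t]]$.
After division by $\tau(t)^2$, they involve only
\[
\cR_X[\tau]:=\tau(t+\hbar X)\tau(t-\hbar X)/\tau(t)^2=\exp\big(\pd_X^2F_0(t)+O(\hbar^2)\big).
\]
We expand in $\hbar$, $t$, $\sigma$ and $\lambda^{-1}$.
The sums over $n$ are then theta series, and they converge if $\operatorname{Re}\pd^2_{\ba(n)}F_0(0)$ is negative definite.
The equations depend only on the type, and not on the curve.

\begin{maintheorem}\label{thm:1}
For every spectral curve as above, $\cD$ satisfies the Hirota equations~\eqref{eq:H}.
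So does every Dubrovin--Zhang tau-function $\tau_{y,c}$.
\end{maintheorem}

\begin{remark}
When all toroidal times vanish, \eqref{eq:H} is the reduced $m$-component KP hierarchy~\cite{KL03} for the non-perturbative series, and we recover the results of~\cite{GJZ23,ABDKS24} for meromorphic $x$.
The idea of deducing Hirota equations from Kontsevich's theorem at the critical points is due to Givental~\cite{Giv03}.
Shifts that depend on the spectral parameter come from toroidal hierarchies~\cite{IT01} and from Takasaki's reformulation~\cite{Tak10} of Milanov's equations~\cite{Mil07}.
\end{remark}

\subsection{Solutions of the Hirota equations}

A \emph{gauge factor} is a series $\exp\sum_g\hbar^{2g-2}(\ell_g+G_g)$, where $\ell_g$ is linear and $G_g$ depends only on the toroidal times.
A gauge factor multiplies $\cR_{X_{i,n}}[\tau]$ by a series that is independent of $i$, $n$ and $\lambda$.
It therefore preserves~\eqref{eq:H}.
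Our second result says that there is no other freedom.
Let $s_0^\beta$ denote the primary ancestor variables, which are linear forms on $\cW$.

\begin{maintheorem}\label{thm:2}
Let $\tau=\exp\sum_g\hbar^{2g-2}F_g$ be a solution of~\eqref{eq:H}.
Suppose that the Hessian of $F_0$ at the origin agrees on $\cW\times\sv$ with the form $W$ of a point $(\Sigma,x)$ of the Hurwitz space.
Then the cubic term of $F_0$ is $\frac16\sum_\beta\kappa_\beta(s_0^\beta)^3$ plus a function of the toroidal times.
If all $\kappa_\beta$ are non-zero, then $\tau$ is a gauge factor times a Dubrovin--Zhang tau-function $\tau_{y,c}$.
\end{maintheorem}

Together, the two theorems identify the Dubrovin--Zhang hierarchy of the Hurwitz space with~\eqref{eq:H}.
The first of the Virasoro constraints completes the analogy with Witten's statement.

\begin{maintheorem}\label{thm:3}
Suppose that $dy$ is meromorphic on $\Sigma$ with poles only at the $\infty_i$.
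Let $\tau$ be as in Theorem~\ref{thm:2}, with all $\kappa_\beta\neq0$.
If $\tau$ satisfies the string equation~\eqref{eq:string} of $\cD$, then $\tau$ equals $\cD$ up to a gauge factor.
\end{maintheorem}

\subsection{Outline of the paper}

In \S\ref{sec:des} we construct the calibration and compute $W$.
In \S\ref{sec:anc} we prove a bilinear identity for the ancestor potential at each critical point, and in \S\ref{sec:hirota} we deduce Theorem~\ref{thm:1} from it.
Theorems~\ref{thm:2} and~\ref{thm:3} are proved in \S\ref{sec:converse}.
Lax equations and examples are given in \S\ref{sec:ex}.

\section{Descendent potential associated with the spectral curve}\label{sec:des}

In this section we recall the ancestor potential, describe the periods of Whitham functions, and show that these periods give a calibration.

\subsection{Ancestor potential}

Cut $\Sigma$ along $\mathfrak A_j,\mathfrak B_j$ into a polygon that contains all $\infty_i$ and $z^\beta$ in its interior.
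Let $u=(u_j)$ be the Abel map and $\Pi$ the period matrix.
Let $E(z,z')\sim(z-z')/\sqrt{dz\,dz'}$ be the prime form~\cite{Fay73}, so that $B=d\,d'\log E$ is the Bergman kernel.
Up to signs that do not depend on $z'$, the form $E(z,z')$ is invariant when $z$ goes around $\mathfrak A_j$, and
\begin{equation}\label{eq:E}
E(z+\mathfrak B_j,z')=\pm\, e^{-\pi\ii\Pi_{jj}-2\pi\ii(u_j(z)-u_j(z'))}E(z,z').
\end{equation}

We follow the conventions of~\cite{GZ25b}.
Near $z^\beta$ write $x=x^\beta+\frac12(\eta^\beta)^2$, and put
\[
d\zeta_0^\beta=-\Res_{p=z^\beta}\frac{B(p,\cdot)}{\eta^\beta(p)},\qquad d\zeta^\beta_{k+1}=-d\big(d\zeta_k^\beta/dx\big).
\]
A \emph{germ} is a tuple of formal series $\vp^\beta=\sum_j\vp^\beta_j(\eta^\beta)^j$.
Its ancestor coordinates are
\[
s^\beta_k(\vp)=\sum_\gamma\Res_{z^\gamma}\vp\,d\zeta_k^\beta .
\]
They depend only on the odd part of $\vp$, so they are defined on $\cW$.
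We have $s_0^\beta(\vp)=-\vp_1^\beta$.
The reproducing property of $B$ gives
\begin{equation}\label{eq:zeta}
s_k^\beta\big(\log E(\cdot,z)\big)=\zeta^\beta_k(z)+\text{const}.
\end{equation}
In terms of the TR differentials $\omega_{g,n}$, the total ancestor potential is
\[
\log\cA_y(\vp)=\sum_{2g-2+n>0}\frac{\hbar^{2g-2}}{n!}\sum_{\gamma_1,\dots,\gamma_n}\Res_{z_1=z^{\gamma_1}}\cdots\Res_{z_n=z^{\gamma_n}}\vp(z_1)\cdots\vp(z_n)\,\omega_{g,n}.
\]
It is a series in the $s_k^\beta$.
We ignore constant factors in $\cA_y$, and we use three known facts.

\smallskip\noindent
(A1) \emph{Dimension}~\cite{DOSS14,Eyn14}.
The genus $g$ coefficient of $s_{k_1}^{\beta_1}\cdots s_{k_n}^{\beta_n}$ vanishes if $\sum k_i>3g-3+n$.
For $g=0$ and $\sum k_i=n-3$, it vanishes unless all $\beta_i$ equal one index $\beta$.
In that case the correlator is $(y^\beta_1)^{2-n}\int_{\overline{\mathcal M}_{0,n}}\prod\psi_i^{k_i}$.
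Hence, for $d\ge2$, the derivative of the genus zero part with respect to $s^\beta_{d-2}$ is a non-zero multiple of $(s_0^\beta)^d$ plus terms of higher degree.
The same holds for the derivative along the germ $(\eta^\beta)^{2d-3}$.

\smallskip\noindent
(A2) \emph{Givental's formula}~\cite{DOSS14,Eyn14}.
Trivialize half-forms by $\sqrt{d\eta^\beta}$.
For $p$ near $z^\beta$ and $p'$ near $z^\gamma$, let $\varrho(p,p')=\sum\varrho^{\beta\gamma}_{jl}\eta^j\eta'^{\,l}$ be $\log\frac{E(p,p')}{\eta-\eta'}$ if $\beta=\gamma$, and $\log E(p,p')$ otherwise.
Then
\[
\cA_y=\exp\Big(\frac{\hbar^2}2\sum_{\beta,\gamma}\sum_{j,l\ge1}\varrho_{jl}^{\beta\gamma}\frac{\pd^2}{\pd\vp_j^\beta\,\pd\vp_l^\gamma}\Big)\prod_\beta\cA^\beta(\vp^\beta).
\]
Here $\cA^\beta$ is the potential of the disc around $z^\beta$, with the kernel $d\eta\,d\eta'/(\eta-\eta')^2$.
For $y=\eta$, it is the Witten--Kontsevich series in the variables $-(2k+1)!!\,\vp^\beta_{2k+1}$.
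Adding $d\psi$ to $y\,dx$, where $\psi=O(\eta^5)$, translates the argument of $\cA^\beta$ by $\psi$.

\smallskip\noindent
(A3) \emph{String equation}~\cite[\S2]{GZ25b}.
With the constant $\tr R_1=\sum_\beta\varrho^{\beta\beta}_{11}$,
\[
\Big(\sum_{k,\beta}\big(s^\beta_{k+1}+s_k^\beta(y)\big)\frac{\pd}{\pd s_k^\beta}+\frac1{2\hbar^2}\sum_\beta(s_0^\beta)^2+\frac12\tr R_1\Big)\cA_y=0.
\]

\subsection{Periods of Whitham functions}\label{ss:whitham}

Near $\infty_i$, trivialize half-forms by a square root of $d\lambda_i^{-1}$.
Since $E$ is antisymmetric, we can choose series $\sL_{il}\in\C[[\lambda_i^{-1}]]$ such that
\[
e^{\sL_{il}}=E(z,\infty_l)\ \ (i<l),\qquad e^{\sL_{il}}=-E(z,\infty_l)\ \ (i>l),\qquad e^{\sL_{ii}}=\lambda_iE(z,\infty_i),
\]
and such that their constant terms form a symmetric matrix $\sL^0$ with zero diagonal.

A Whitham function can be written as $\vp=\vp^\circ-\sum_lq_l(x)\log E(\cdot,\infty_l)$, where $\vp^\circ$ is meromorphic on the polygon.
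We define its expansion at $\infty_i$ by
\begin{equation}\label{eq:exp}
\vp|_i:=\vp^\circ-\sum_lq_l(x)\sL_{il}=\xi(t^i,\lambda_i)+c_i+\sum_{k\ge1}v^i_k\lambda_i^{-k}.
\end{equation}
This fixes the times $t^i_k$.
A branch of $\vp$ near $\infty_i$ differs from $\vp|_i+q_i(x)\log\lambda_i$ by a combination of the $q_l(x)$ with coefficients in $\pi\ii\Z$.

Prescribing the times and the numbers $b_{j,0}$ is an additive Cousin problem.
The $b_{j,0}$ map isomorphically onto its obstruction space $H^1(\Sigma,\mathcal O)$.
So any finitely supported set of times belongs to a Whitham function, which is unique up to a constant.
For example,
\[
\ba(a)=2\pi\ii\,a\cdot u,\qquad \bq(q)=-\sum_lq_l\log E(\cdot,\infty_l).
\]
If $z$ is a point near $\infty_i$ with coordinate $\lambda$, then
\begin{equation}\label{eq:miwa}
-[\lambda^{-1}]_i=\log\big(E(\cdot,z)/E(\cdot,\infty_i)\big).
\end{equation}

For a Whitham function $\vp$, and for $\vp'$ without toroidal times, define the period pairing
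\begin{equation}\label{eq:W}
W(\vp,\vp')=-\sum_{i,k}k\,v^i_k\,t'^{\,i}_k-\sum_ic_i\,q'_{i,0}+\sum_jb_{j,0}\,a'_{j,0}.
\end{equation}
It is symmetric on the span of the vectors $\ba$ and $\bq$.
Indeed, \eqref{eq:E} gives the values $2\pi\ii\,a\Pi a'$ and $q\sL^0q'$, and the value $-2\pi\ii\sum_lq_l\,a\cdot u(\infty_l)$ in either order.

Formula~\eqref{eq:W} also makes sense when $\vp$ has poles at the critical points.
Equations \eqref{eq:E}, \eqref{eq:zeta} and \eqref{eq:miwa} then give
\begin{equation}\label{eq:Wzeta}
W(\zeta_0^\beta,\vp')=s_0^\beta(\vp').
\end{equation}

\subsection{The calibration}

The derivative $\pd_x\vp$ has simple poles at the critical points.
Removing them defines an operator $\dd$ on $\cW$:
\begin{equation}\label{eq:d}
\dd\vp=\pd_x\vp+\sum_\beta s_0^\beta(\vp)\,\zeta_0^\beta.
\end{equation}
It differentiates the polynomials $a_j,b_j,q_i$ and the singular parts $q_i\log\lambda_i+\xi(t^i,\lambda_i)$.
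So its action on the times does not depend on the curve.
It is locally nilpotent and preserves $\sv$.
It is surjective, because $\dd\int\vp\,dx=\vp$.

Put $H=\ker\dd$.
The map $s_0\colon H\to\C^N$ is injective by~\eqref{eq:d}, and surjective because $\int\zeta_0^\beta dx\in H$.
Coordinates on $H$ are given by
\[
t^i_k\ \ (0<k<r_i),\qquad \hat t^{\,i}=t^i_{r_i}+q_{i,1}/r_i,\qquad q_{i,0},\quad a_{j,0},\quad b_{j,1},
\]
where the $\hat t^{\,i}$ are taken modulo a common constant.
These linear forms define a projection $\pr\colon\cW\to H$ and a symmetric form
\[
(\vp,\vp')=\sum_i\sum_{0<k<r_i}\frac{k(r_i-k)}{r_i}t^i_k\,t'^{\,i}_{r_i-k}
+\sum_i\big(q_{i,0}\hat t'^{\,i}+\hat t^{\,i}q'_{i,0}\big)-\sum_j\big(a_{j,0}b'_{j,1}+b_{j,1}a'_{j,0}\big).
\]
We identify $\cW$ with $H[\fu]$ by $\vp\mapsto\sum_k\pr(\dd^k\vp)\fu^k$.
For $h\in H$, put $S(\fu)h=\sum_ks_0(h\fu^k)\fu^{-k}$.

\begin{proposition}\label{prop:S}
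The matrix $S$ is a calibration of the Hurwitz Frobenius manifold, written in the normalized canonical frame.
We have $\sum_k s_k(\vp)\fu^k=[S(\fu)\vp]_+$.
The symmetric form on $\cW$ with generating series $(S^*(\fu)S(\fu')-1)/(\fu^{-1}+\fu'^{-1})$ restricts to~\eqref{eq:W} on $\cW\times\sv$.
\end{proposition}

\begin{proof}
We have $\sum_\gamma\Res_{z^\gamma}\zeta_0^{\beta'}d\zeta^\beta_k=0$ by the Riemann bilinear relation.
Integration by parts then gives $s_{k+1}=s_k\circ\dd$, which is the formula $s=[S\vp]_+$.

Next we vary the curve with the times fixed, and write $\pd_\beta=\pd/\pd x^\beta$.
The function $\pd_\beta\vp$, taken at fixed $x$, has zero times and the single pole $s_0^\beta(\vp)/\eta^\beta$.
Thus $\pd_\beta\vp=s_0^\beta(\vp)\zeta_0^\beta$, and hence $(\pd_x+\sum_\beta\pd_\beta)\vp=\dd\vp$.
The vector field $\pd_x+\sum\pd_\beta$ annihilates each $\eta^\gamma$, so
\[
\pd_\beta s_0^\gamma=\varrho_{11}^{\beta\gamma}s_0^\beta\quad(\beta\neq\gamma),\qquad \sum_\beta\pd_\beta s_0=s_0\circ\dd.
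\]
The numbers $\varrho_{11}^{\beta\gamma}$ are the values of $B$ at pairs of critical points, that is, the rotation coefficients of the Hurwitz Frobenius manifold~\cite{DNOPS18}.
So $S$ solves its quantum differential equation.
In particular, $S^*(-\fu)S(\fu)$ is locally constant on the Hurwitz space.

By~\eqref{eq:exp}, we have $(\pd_x\vp)|_i=\pd_x(\vp|_i)+q_i/(r_ix)$.
Substituting this in~\eqref{eq:W} gives $W(\pd_x\vp,\vp')=-W(\vp,\dd\vp')-(\vp,\vp')$.
Together with \eqref{eq:Wzeta} and \eqref{eq:d}, this yields
\begin{equation}\label{eq:key}
W(\dd\vp,\vp')+W(\vp,\dd\vp')=\sum_\beta s_0^\beta(\vp)s_0^\beta(\vp')-(\vp,\vp')
\end{equation}
for all $\vp'$ without toroidal times.
Since $\dd$ is surjective, \eqref{eq:key} determines $W$, by induction on the least $k$ with $\dd^k\vp'=0$.
In particular, $W(\cdot,x^k)=0$, so $W$ is defined on $\cW\times\sv$.

It remains to prove that $S^*(-\fu)S(\fu)=1$.
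The form in the statement is then defined and satisfies~\eqref{eq:key}, so it agrees with $W$.
Let $\Delta_j(h,h')$ be the coefficient of $\fu^{-j}$ in $S^*(-\fu)S(\fu)-1$, evaluated on two coordinate vectors of $H$.

If one of these vectors is of type $t$, then its whole tower lies in $\sv$.
Equation~\eqref{eq:key} telescopes and gives $\Delta_j=0$.
Otherwise, give the types $a$ and $q$ weight $0$, give the type $b$ weight $1$, and let $d,d'$ be the two weights.
If $d+d'+j\le1$, then $\Delta_j=0$ by~\eqref{eq:key} and the symmetry of $W$ on the vectors $\ba,\bq$.
If $d+d'+j>1$, replace $x$ by $\epsilon x$.
The function $h\fu^k$ is then replaced by $\epsilon^{d+k}$ times an affine expression in $\log\epsilon$, and $s_0$ is multiplied by $\epsilon^{-1/2}$.
So the constant $\Delta_j$ is $O(\epsilon^{d+d'+j-1}\log^2\epsilon)$ as $\epsilon\to0$, and it vanishes.
\end{proof}

From now on, $W$ denotes this symmetric form on all of $\cW$.
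Equation~\eqref{eq:D} is then the Kontsevich--Manin formula for the calibration $S$, see~\cite{Giv01,GZ25a}.
If we keep only the times $t^i_k=-p^i_k/k$, then $\cD$ becomes the TR descendent potential $Z(\mathbf p;\hbar)$ of~\cite{GZ25b}, apart from its linear term.

\section{Ancestor Hirota equations}\label{sec:anc}

By (A1), each coefficient of $\cA_y(\hbar\vp)$ as a series in $\hbar$ is a polynomial in finitely many $\vp^\beta_j$.
In this section $\log E(\cdot,z)$ denotes the germ obtained by expanding in the first variable at fixed $z$, with half-forms trivialized as in (A2).

\begin{lemma}\label{lem:local}
For all germs $\vp,\vp'$, all $\beta$ and all $k\ge0$,
\[
\Res_{z=z^\beta}x(z)^k\,e^{\vp(z)-\vp'(z)}\,\cA_y\big(\hbar\vp+\hbar\log E(\cdot,z)\big)\,\cA_y\big(\hbar\vp'-\hbar\log E(\cdot,z)\big)\,d\eta^\beta=0.
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta^\beta(z)$.
Let $[\eta^{-1}]$ be the germ at $z^\beta$ with coefficients $\eta^{-j}/j$, extended by zero to the other critical points.
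Kontsevich's theorem states that
\begin{equation}\label{eq:KdV}
\Res_{\eta=0}\eta^{2k}e^{\vp^\beta(\eta)-\vp'^\beta(\eta)}\cA^\beta\big(\hbar\vp^\beta-\hbar[\eta^{-1}]\big)\,\cA^\beta\big(\hbar\vp'^\beta+\hbar[\eta^{-1}]\big)\,d\eta=0
\end{equation}
when $y=\eta$.
Rescaling $y$ rescales $\hbar$ in this identity.
Changing the higher coefficients of $y$ translates $\vp$ and $\vp'$ by the same germ, and by (A1) each coefficient is polynomial in this translation.
So \eqref{eq:KdV} holds for every $y$.

We write (A2) as $\cA_y(\hbar\vp)=\mathbb E\prod_\gamma\cA^\gamma(\hbar\vp^\gamma+\hbar\theta^\gamma)$.
Here $\mathbb E$ is the Wick expectation for a germ $\theta$ without constant terms, with covariances $\mathbb E(\theta^\beta_j\theta^\gamma_l)=\varrho_{jl}^{\beta\gamma}$.
Put $\varrho_0=\varrho(\cdot,z^\beta)$ and $C_z=\mathbb E\big(\theta(z)\,\theta(\cdot)\big)$.
Modulo constant germs,
\[
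\log E(\cdot,z)=-[\eta^{-1}]+\varrho_0+C_z.
\]
Moreover $\mathbb E\,\theta(z)^2=-2\varrho_0(z)$, because $\varrho(z,z)=0$.
For a polynomial $G$, Wick's theorem gives
\[
\mathbb E\big(e^{\pm\theta(z)}G(\theta)\big)=e^{-\varrho_0(z)}\,\mathbb E\,G(\theta\pm C_z).
\]
Put $\psi=\vp\pm\varrho_0+\theta$.
The last three formulas give
\[
e^{\pm\vp(z)}\cA_y\big(\hbar\vp\pm\hbar\log E(\cdot,z)\big)
=\mathbb E\Big(e^{\pm\psi(z)}\cA^\beta\big(\hbar\psi^\beta\mp\hbar[\eta^{-1}]\big)\prod_{\gamma\neq\beta}\cA^\gamma(\hbar\psi^\gamma)\Big).
\]
At each order in $\hbar$ this is an identity of Laurent series in $\eta$, and $\mathbb E$ is applied only to polynomials.
Multiply the upper identity for $\vp$ by the lower one for $\vp'$, using two independent copies of $\theta$.
The factors with $\gamma\ne\beta$ do not depend on $\eta$, and $x$ is a polynomial in $\eta^2$.
The residue therefore vanishes by~\eqref{eq:KdV}.
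\end{proof}

\section{Descendent Hirota equations}\label{sec:hirota}

We show that the $m$ integrands in~\eqref{eq:H} are the expansions of a single meromorphic form on $\Sigma$, and we apply the residue theorem.

\subsection{The global form}

Fix $\nu$ and $\delta$.
Represent $\sigma$ by the Whitham function with the given times.
For a number $x_0$, put
\[
\rho(x_0)=\sigma-\ba\big(a^\sigma(x_0)\big)-\bq\big(q^\sigma(x_0)\big).
\]
Let $\chi(z)$ be the value of $\rho(x_0)$ at $z$, taken at $x_0=x(z)$.
The polynomials $a_j$ and $q_l$ of $\rho(x_0)$ vanish at $x=x_0$.
So $\chi=\sigma^\circ-2\pi\ii\,a^\sigma(x)\cdot u$ is meromorphic on the polygon, and it has no increments along the $\mathfrak A_j$.
Its increments along the $\mathfrak B_j$ form the vector
\[
P(x)=b_0(\rho(x))+b^\sigma(x),\qquad\text{where } b_0=(b_{j,0})_j.
\]
Define
\begin{align*}
U(z)&=P(x)+2\pi\ii\,u(z)-\pi\ii\sum_l\nu_lu(\infty_l),\\
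f_0(x)&=W(\rho(x),\rho(x))-\sum_l\nu_lc_l(\rho(x))+\tfrac14\nu\sL^0\nu,\\
\Phi_n(z)&=\exp\big(f_0(x)+2\chi(z)+2\pi\ii\,n\Pi n+2n\cdot U(z)\big)\prod_lE(z,\infty_l)^{-\nu_l},\\
X_n(z)&=\rho(x(z))+\ba(n)+\log E(\cdot,z)-\tfrac12\sum_l\nu_l\log E(\cdot,\infty_l).
\end{align*}
Since $\sum\nu_l=2$, the expression $\Phi_n$ is a $1$-form in $z$.
We regard $X_n(z)$ as a germ at the critical points.

\begin{lemma}\label{lem:global}
\textup{(i)} As $z\to\infty_i$, the germ $X_n(z)$ expands to $X_{i,n}(\lambda_i)$, and $\Phi_n$ expands to
\[
-(-1)^{\nu_1+\dots+\nu_{i-1}}\lambda^{\nu_i-2}\exp\big(2\xi(\sigma^i,\lambda)+2n\cdot b^\sigma(\lambda^{r_i})+W(X_{i,n},X_{i,n})\big)\,d\lambda .
\]
\textup{(ii)} The pair $(\Phi_n,X_n)$ is invariant along $\mathfrak A_j$, and it becomes $(\Phi_{n+e_j},X_{n+e_j})$ along $\mathfrak B_j$.
Here germs are taken modulo constants.
\end{lemma}

\begin{proof}
(i) The statement about $X_n$ is~\eqref{eq:miwa}.
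Write $X_{i,n}=\rho+\ba(n)+Y$, with $\rho=\rho(\lambda^{r_i})$ and $Y=\bq(\frac\nu2-e_i)-[\lambda^{-1}]_i$.
By~\eqref{eq:W}, every Whitham function $\vp$ satisfies
\begin{equation}\label{eq:WY}
W(\vp,Y)=\vp|_i(\lambda)-\xi(t^i,\lambda)-\tfrac12\sum_l\nu_lc_l(\vp).
\end{equation}
We apply this to $\rho$ and to $\ba(n)$, and we note that $\rho|_i(\lambda)=\chi(z)$.
We also have $W(\rho,\ba(n))=n\cdot b_0(\rho)$.
This gives
\[
2\xi(\sigma^i,\lambda)+2n\cdot b^\sigma+W(X_{i,n},X_{i,n})
=f_0+2\chi+2\pi\ii\,n\Pi n+2n\cdot U+W(Y,Y)-\tfrac14\nu\sL^0\nu.
\]

To compute $W(Y,Y)$, take for $\vp$ in~\eqref{eq:WY} the vector $Y$ at a second point $z'$ with coordinate $\lambda'$.
By~\eqref{eq:miwa},
\[
\vp|_i-\xi(t^i,\lambda)=\log\frac{E(z,z')}{\lambda^{-1}-\lambda'^{-1}}-\tfrac12\sum_l\nu_l\sL_{il}(\lambda),\qquad
c_l(\vp)=\sL_{il}(\lambda')-\tfrac12(\sL^0\nu)_l.
\]
Setting $z'=z$, we get $W(Y,Y)=-\sum_l\nu_l\sL_{il}(\lambda)+\frac14\nu\sL^0\nu$.
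Finally, the definition of $\sL_{il}$ gives
\[
\prod_lE(z,\infty_l)^{-\nu_l}=(-1)^{\nu_1+\dots+\nu_{i-1}}\lambda^{\nu_i}e^{-\sum_l\nu_l\sL_{il}}\,d\lambda^{-1}.
\]

(ii) The signs in~\eqref{eq:E} cancel, because $\sum\nu_l$ is even.
Along $\mathfrak A_j$, the vector $U$ changes by $2\pi\ii e_j$, and $e^{4\pi\ii n_j}=1$.
Along $\mathfrak B_j$, the vector $U$ changes by $2\pi\ii\Pi e_j$, and $e^{2\chi}\prod E^{-\nu_l}$ is multiplied by $e^{2\pi\ii\Pi_{jj}+2U_j}$.
This turns $\Phi_n$ into $\Phi_{n+e_j}$.
By~\eqref{eq:E}, the germ $\log E(\cdot,z)$ changes by $2\pi\ii u_j=\ba(e_j)$, up to a constant.
\end{proof}

\subsection{Descendent Hirota equations for topological recursion}

\begin{theorem}[=Theorem~\ref{thm:1}]
Every $\tau_{y,c}$ satisfies~\eqref{eq:H}.
\end{theorem}

\begin{proof}
We have $\cR_X[\tau_{y,c}]=e^{W(X,X)}\cR_X[\cA_y(\cdot+c)]$.
Consider
\[
\Phi(z)=\sum_{n\in\Z^\fg+\delta}\Phi_n(z)\,\cR_{X_n(z)}[\cA_y(\cdot+c)].
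\]
By (A1) and~\eqref{eq:zeta}, each coefficient of the last factor in $\hbar,t,\sigma$ is a polynomial in $n$, in $x(z)$ and in finitely many $\zeta_k^\beta(z)$.
The sum converges because $\operatorname{Im}\Pi>0$.
By Lemma~\ref{lem:global}(ii), each coefficient of $\Phi$ is a single-valued meromorphic form on $\Sigma$.
Its poles lie among the $\infty_i$ and the $z^\beta$.
By Lemma~\ref{lem:global}(i), the left side of~\eqref{eq:H}, divided by $\tau_{y,c}(t)^2$, equals $-\sum_i\Res_{\infty_i}\Phi$.
So it suffices to show that the $n$-th term of $\Phi$ has no residue at $z^\beta$.

In that term, replace the argument $x(z)$ of $\rho$, $P$ and $f_0$ by an independent variable $x_0$.
Put
\[
\psi=\rho(x_0)+\ba(n)-\tfrac12\sum_l\nu_l\log E(\cdot,\infty_l).
\]
The term becomes a factor independent of $z$, times
\[
e^{2\psi(z)}\,\cR_{\psi+\log E(\cdot,z)}[\cA_y(\cdot+c)]\,d\eta^\beta .
\]
Apply Lemma~\ref{lem:local} to the germs $(t+c)/\hbar\pm\psi$.
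This is allowed: the lemma is polynomial in the germs at each order in $\hbar$, we have $c/\hbar=O(\hbar)$, and the substitution $t=\hbar T$ is injective on $\C[[t,\hbar]]$.
It follows that the form has no residue at $z^\beta$, even after multiplication by any power of $x(z)$.
Each of its coefficients in $\sigma$ is a polynomial in $x_0$.
So the residue still vanishes after we set $x_0=x(z)$.
\end{proof}

\section{Solutions of the Hirota equations}\label{sec:converse}

In this section we solve the linearized equations, and then recover an arbitrary solution order by order.

\subsection{The linearized equations}

Let $O$ be the ring of meromorphic functions with poles only at the $\infty_i$.
Let $\Omega$ be the $O$-module of differentials with the same property.
We embed them in $K=\bigoplus_i\C((\lambda_i^{-1}))$ and in $K\,d\lambda$, and we write $\Res$ for the sum of the $m$ residues.
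By Serre duality, $O$ and $\Omega$ are the annihilators of each other.

For a linear or quadratic function $F$ on $\cW$, let $\av F\in K\,d\lambda[[\sigma]]$ have the components $\sum_nF(X_{i,n})\Phi_n$.
It depends on $\nu$ and $\delta$.
For a symmetric form $Q$, we put $Q(X)=Q(X,X)$.

\begin{proposition}\label{prop:lin}
Let $Q$ be a symmetric bilinear form on $\cW$ with $\Res\av Q=0$ for all $\nu$ and $\delta$.
Then $Q$ agrees on $\cW\times\sv$ with a linear combination of the forms $Q_\beta=s_0^\beta\otimes s_0^\beta$.
\end{proposition}

Step 3 below is an infinitesimal form of the way Mulase~\cite{Mul84} recovers a curve from a KP orbit.

\begin{proof}
Each $Q_\beta$ satisfies the hypothesis.
Indeed, by (A1), the part of Theorem~\ref{thm:1} of order $\hbar^0$ and of degree one in $t$ reads $\sum_\beta s_0^\beta(t)\Res\av{Q_\beta}/y_1^\beta=0$.
Note also that the $s_0^\beta$ are linearly independent on $O$.
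In Steps 1--4 we set the toroidal part of $\sigma$ to zero, so that $\chi=\sigma$ and $P=b_0(\sigma)$.

\smallskip\noindent
\emph{Step 1: if $h\in K$ and $\Res h\av1=0$, then $h\in O$.}
The coefficients of $\av1$ lie in $\Omega$, by Lemma~\ref{lem:global}.
If the only non-zero times of $v$ are the $t^i_k$, then differentiation in $\sigma$ gives
\begin{equation}\label{eq:dv}
\pd_v\Phi_n=\big(2v(z)+2n\cdot b_0(v)+\text{const}\big)\Phi_n,
\end{equation}
where the constant is independent of $z$ and $n$.
Taking $v\in O$, we see that the coefficients of $\av1$ span an $O$-submodule of $\Omega$.

The vectors $b_0(v)$ fill $\C^\fg$, because they are the combinations of the Taylor coefficients of $u$ at the $\infty_i$.
At any point of $\Sigma^\circ$, the form $\av1$ is a non-zero multiple of the theta function $\sum_ne^{2\pi\ii n\Pi n+2n\cdot U}$.
Hence its coefficients have no common zero.
They therefore span $\Omega$, and the claim follows.

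\smallskip\noindent
\emph{Step 2: there is an injective linear map $\ell\mapsto h_\ell$ from $(\sv)^*$ to $K/O$ such that $\av\ell\equiv h_\ell\av1$ modulo $\Omega[[\sigma]]$.}
Define $g\in K$ by $g|_i=\ell\big(\bq(e_1-e_i)-[\lambda^{-1}]_i\big)$.
Then $\ell(X_{i,n})=g|_i+\ell(\ba(n))+\text{const}$.
Choose $v$ as in~\eqref{eq:dv} with $n\cdot b_0(v)=\ell(\ba(n))$ for all $n$.
It is unique modulo $O$, and by~\eqref{eq:dv} we can take $h_\ell=g-v$.

Suppose that $g=v+f$ with $f\in O$.
Since $g$ has no poles, all times of $v+f$ vanish, so $v+f$ is constant.
Thus $b_0(v)=0$, and $g$ is constant.
As $g|_1$ has no constant term, $g=0$.
Hence $\ell=0$.

\smallskip\noindent
\emph{Step 3: we may assume that $Q(O,\sv)=0$ and $\av Q\in\Omega[[\sigma]]$.}
For $f\in O$, write $h_f=h_{Q(f,\cdot)}$.
Replace $\sigma$ by $\sigma+\epsilon f$, with $\epsilon$ formal.
This adds $\epsilon f$ to $X_{i,n}$.
It multiplies $\Phi_n$ by $e^{2\epsilon f}$ and by a constant independent of $n$.
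By the hypothesis and Step 2,
\[
\Res e^{2\epsilon f}\big(\av Q+2\epsilon\,h_f\av1\big)=0.
\]
The terms of order $\epsilon$ and $\epsilon^2$ are
\begin{equation}\label{eq:der}
\Res f\av Q=-\Res h_f\av1,\qquad \Res f^2\av Q=-2\Res fh_f\av1.
\end{equation}
By Step 1, $h_{f^2}=2fh_f$ in $K/O$.
So $f\mapsto h_f$ is a derivation $O\to K/O$.
It vanishes on $\C[x]$, which is zero in $\cW$.

Such derivations are the $O$-linear maps from $\Omega/O\,dx\cong\bigoplus_\beta O/\mathfrak m_\beta$ to $K/O$, where $\mathfrak m_\beta$ is the ideal of $z^\beta$.
The submodule of $K/O$ killed by $\mathfrak m_\beta$ is the line $\mathfrak m_\beta^{-1}/O$.
So these derivations form a space of dimension $N$.
By Step 2, the forms $Q_\beta$ give $N$ independent ones.
After subtracting a combination of the $Q_\beta$ from $Q$, we have $h_f=0$ for all $f$.
The claim now follows from Step 2 and~\eqref{eq:der}.

\smallskip\noindent
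\emph{Step 4: $Q$ vanishes on $\sv\times\sv$.}
By Step 3, $Q$ descends to $\sv/O$, which has the coordinates $(a_0,b_0,q_0)$.
The vector $X_{i,n}$ has the coordinates $(n,\,U+2\pi\ii\Pi n,\,\frac\nu2-e_i)$.
So the $i$-th component of $\av Q$ is $e^{f_0+2\chi}\prod E^{-\nu_l}\cdot M_i(U)$, where
\[
M_i(U)=\sum_nQ\big(n,\,U+2\pi\ii\Pi n,\,\tfrac\nu2-e_i\big)\,e^{2\pi\ii n\Pi n+2n\cdot U}.
\]
These components come from one single-valued form, and $b_0(\sigma)$ ranges over $\C^\fg$.
By analytic continuation in $z$, the entire functions $M_i$ coincide, and they have the same automorphy factors as the theta function.

Periodicity under $U\mapsto U+2\pi\ii e_j$ forces the coefficient $Q(\cdots)$ of each exponential to be independent of $U$.
Since $n$ and $\nu$ are arbitrary, the directions $b_0$ lie in the kernel of $Q$.
The automorphy under $U\mapsto U+2\pi\ii\Pi e_j$ then forces this coefficient to be independent of $n$.
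So the directions $a_0$ lie in the kernel too.
Finally, $M_i=M_l$ gives $Q(e_i-e_l,\nu-e_i-e_l)=0$ for all $\nu$, so $Q$ vanishes on the directions $q_0$.

\smallskip\noindent
\emph{Step 5: $Q$ vanishes on $\cW\times\sv$.}
Let $v$ have only toroidal times.
Take the term of $\Res\av Q=0$ that is of first order in the $v$-direction of $\sigma$.
By Step 4, it equals $2\Res\av{Q(v,\cdot)}$, evaluated with the toroidal part of $\sigma$ equal to zero.
Steps 1 and 2 give $Q(v,\cdot)=0$ on $\sv$.
\end{proof}

\subsection{Reconstruction of a solution}

\begin{theorem}[=Theorem~\ref{thm:2}]
A solution of~\eqref{eq:H} with Hessian $W$ on $\cW\times\sv$ has cubic term $\frac16\sum\kappa_\beta(s_0^\beta)^3$, modulo functions of the toroidal times.
If all $\kappa_\beta\ne0$, it is a gauge factor times some $\tau_{y,c}$.
\end{theorem}

\begin{proof}
Let $F_{g,d}$ be the part of $F_g$ of degree $d$, and order the pairs $(g,d)$ lexicographically.
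We compare $\tau$ with $\tau'$, a gauge factor times some $\tau_{y,c}$.
By Theorem~\ref{thm:1}, $\tau'$ is also a solution.
The terms with $d\le1$, and the term $(0,2)$, can be matched by the gauge factor.

Suppose that $\tau$ and $\tau'$ agree before $(g,d)$, where $d\ge2$ and $(g,d)\neq(0,2)$.
Put $\Delta=F_{g,d}-F'_{g,d}$.
The lowest term of $\cR_X[\tau]-\cR_X[\tau']$ is $\hbar^{2g}e^{W(X,X)}\pd_X^2\Delta$, up to a factor that depends only on $\sigma$.
So every coefficient of the Hessian of $\Delta$ satisfies the hypothesis of Proposition~\ref{prop:lin}.
Hence there are series $\mu_\beta(t)$ such that
\[
\pd_v\pd_w\Delta=\sum_\beta\mu_\beta(t)\,s_0^\beta(v)\,s_0^\beta(w),\qquad v\in\sv,\ w\in\cW.
\]
Choose $v$ with $s_0^\gamma(v)=\delta_{\beta\gamma}$.
Then $d(\pd_v\Delta)=\mu_\beta\,ds_0^\beta$, so $\mu_\beta$ is a multiple of $(s_0^\beta)^{d-2}$.
Therefore
\begin{equation}\label{eq:Delta}
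\Delta=\sum_\beta\text{const}_\beta\cdot(s_0^\beta)^d+(\text{a function of the toroidal times}).
\end{equation}

For $(g,d)=(0,3)$, this proves the first assertion.
If all $\kappa_\beta\neq0$, we match the cubic terms by choosing $y_1^\beta=1/\kappa_\beta$.
At each later stage, the last term of~\eqref{eq:Delta} is absorbed in the gauge factor.
The first term is removed as follows.

If $g=0$ and $d\ge4$, add multiples of $d(\eta^\beta)^{2d-3}$ to $y\,dx$.
If $g\ge1$, add multiples of $\hbar^{2g}(\eta^\beta)^{2d-3}$ to $c$.
By (A1) and (A2), this changes $F'_{g,d}$ by arbitrary multiples of the $(s_0^\beta)^d$, and it leaves the earlier terms unchanged.
For $g=0$, the terms that are non-linear in the added germ have degree at least $2d-3>d$.

Each coefficient of $\log\tau_{y,c}$ involves finitely many coefficients of $y$ and $c$.
So the process converges, first in $d$ for fixed $g$, and then in $g$.
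\end{proof}

\subsection{String equation}

Let $dy$ be meromorphic with poles only at the $\infty_i$, so that $y\in\sv$.
By (A3), Proposition~\ref{prop:S} and~\eqref{eq:key}, the potential $\cD$ satisfies
\begin{equation}\label{eq:string}
\Big(\pd_{y+\dd t}+\frac{(t,t)-2W(t,y)}{2\hbar^2}+\frac12\tr R_1\Big)\tau=0.
\end{equation}

\begin{theorem}[=Theorem~\ref{thm:3}]
A solution as in Theorem~\ref{thm:2}, with all $\kappa_\beta\neq0$, that satisfies~\eqref{eq:string} is a gauge factor times $\cD$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:2}, $\tau=e^{\ell+G}\tau_{y',c}$, where $\ell$ is linear and $G$ depends only on the toroidal times.
Put $w_k=s_k(y)-s_k(y')-s_{k+1}(c)$.
Subtract equation (A3) for $\cA_{y'}(t+c)$ from~\eqref{eq:string}.
Since $\pd_yG=0$, we get
\[
\sum_{k,\beta}w_k^\beta\,\frac{\pd\log\cA_{y'}}{\pd s_k^\beta}(t+c)-\frac1{\hbar^2}\sum_\beta s_0^\beta(c)s_0^\beta(t)+\pd_{\dd t}(\ell+G)=\text{const}.
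\]
The operator $\dd$ preserves $\sv$, so $\pd_{\dd t}G$ depends only on the toroidal times.
Two derivatives along $\sv$ therefore kill everything except the first sum.

If $w\ne0$, then by (A1) the lowest term of that sum is a non-zero combination of the $(s_0^\beta)^{k+2}$ for some $k$.
Such a term survives two derivatives along $\sv$.
So $w=0$.
Restricting the equation to $t\in H$ now gives $s_0(c)=0$.
Since $c=O(\hbar^2)$, it follows that $s(y')=s(y)$ and $s(c)=0$.
Thus $\tau_{y',c}=\cD$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Rational curves}

For $\fg=0$, the sum over $n$ disappears from~\eqref{eq:H}.
For $m=1$, we get the $r_1$-th Gelfand--Dickey hierarchy.
For $m=2$, there is one logarithmic tower $q_{1,k}=-q_{2,k}$, and~\eqref{eq:H} has the form of the extended Toda equations of~\cite{Tak10}.
For general $m$, we get an extension of the reduced $m$-component KP hierarchy by $m-1$ logarithmic towers.

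\subsection{Covers with one pole}

Let $m=1$ and $r=r_1\geq2$, and let $\fg$ be arbitrary.
For $T\in\cW$ and $w\in\C^\fg$, put
\[
\tau^{\rm NP}(T;w)=\sum_{n\in\Z^\fg}e^{n\cdot w}\,\cD\big(\hbar T+\hbar\,\ba(n);\hbar\big).
\]
This is a power series in $\hbar$, and its leading term is a Gaussian times the Riemann theta function.
It extends the non-perturbative series of~\cite{EM11,GJZ23} to all times.

Write $T_k,a_{j,k},b_{j,k}$ for the times of $T$, and put $\pd=\pd/\pd T_1$.
Define $\mathsf K=1+O(\pd^{-1})$ by
\[
\mathsf Ke^{\xi(T,\lambda)}=e^{\xi(T,\lambda)}\,\tau^{\rm NP}(T-[\lambda^{-1}];w)/\tau^{\rm NP}(T;w).
\]

\begin{proposition}
The operator $L=\mathsf K\pd^r\mathsf K^{-1}$ is differential, and
\[
\frac{\pd L}{\pd T_k}=[(L^{k/r})_+,L],\qquad
\frac{\pd L}{\pd a_{j,k}}=[(M_jL^k)_-,L],\qquad
\frac{\pd L}{\pd b_{j,k}}=-[(N_jL^k)_-,L],
\]
where $M_j=(\pd\mathsf K/\pd a_{j,0})\mathsf K^{-1}$ and $N_j=(\pd\mathsf K/\pd w_j)\mathsf K^{-1}$.
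\end{proposition}

\begin{proof}
Put $\Psi^\pm(T;w)=e^{\pm\xi(T,\lambda)}\tau^{\rm NP}(T\mp[\lambda^{-1}];w)$.
Then
\[
\Res_{\lambda=\infty}\Psi^+\big(T+\sigma-\ba(a^\sigma);\,w+b^\sigma\big)\,\Psi^-\big(T-\sigma+\ba(a^\sigma);\,w-b^\sigma\big)\,d\lambda=0,
\]
where $a^\sigma$ and $b^\sigma$ are evaluated at $\lambda^r$.
Indeed, the coefficient of $e^{n'\cdot w}$ is~\eqref{eq:H} at $t=\hbar T+\hbar\,\ba(n'/2)$, with $\delta\equiv n'/2$.
Without the toroidal part of $\sigma$, this is the $r$-reduced KP identity, which gives the first two claims.

Let $\nabla$ be $\pd_{a_{j,k}}-\lambda^{rk}\pd_{a_{j,0}}$ or $\pd_{b_{j,k}}+\lambda^{rk}\pd_{w_j}$.
The first-order toroidal term of the identity is $\Res(\nabla\Psi^+\cdot\Psi^--\Psi^+\nabla\Psi^-)=0$.
Differentiating the reduced identity gives the same equation with a plus sign.
Hence $\Res\nabla\Psi^+\cdot\Psi^-=0$.
By the standard residue lemma for pseudo-differential operators, this means
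\[
(\pd_{a_{j,k}}\mathsf K)\mathsf K^{-1}=(M_jL^k)_-,\qquad (\pd_{b_{j,k}}\mathsf K)\mathsf K^{-1}=-(N_jL^k)_-.
\]
The remaining two claims follow.
\end{proof}

So the Dubrovin--Zhang hierarchy of type $(\fg;r)$ describes modulated $\fg$-phase solutions of the Gelfand--Dickey hierarchy, extended by $2\fg$ towers of flows of Bogoyavlensky type~\cite{IT01}.

\subsection{Weierstrass curve}

Take $\Sigma=\C/(\Z+\Pi\Z)$ and $x=\wp(z)$.
The three towers of times are $t_{2k+1}$, $a_k$ and $b_{k+1}$, for $k\ge0$.
Only the first one appears in the TR descendent potential of~\cite[\S5.4]{GZ25b}.
Let $\cD_n^\pm=\cD(t\pm\hbar\,\ba(n))$, and let $D$ denote $\hbar$ times the Hirota derivative.
The first equations in~\eqref{eq:H} are
\begin{align*}
&\sum_{n\in\Z+\delta}\big(D_{t_1}^4-4D_{t_1}D_{t_3}\big)\,\cD_n^+\cdot\cD_n^-=0,\\
&\sum_{n\in\Z+\delta}\big(D_{a_0}(D_{t_1}^3+2D_{t_3})-6D_{t_1}D_{a_1}\big)\,\cD_n^+\cdot\cD_n^-=0,\\
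&\sum_{n\in\Z+\delta}\big(n(D_{t_1}^3+2D_{t_3})+3D_{t_1}D_{b_1}\big)\,\cD_n^+\cdot\cD_n^-=0.
\end{align*}

We check the last one at $t=0$ and $\hbar=0$.
Let $G_2$ be the Eisenstein series and let $\zeta$ be the Weierstrass zeta function.
The Whitham functions for $a_0$, $t_1$ and $b_1$ are
\[
2\pi\ii z,\qquad h=\zeta(z)-G_2z,\qquad -\tfrac1{2\pi\ii}\big((\wp+G_2)h+\tfrac12\wp'\big).
\]
Formula~\eqref{eq:W} and Ramanujan's identity for $\pd_\Pi G_2$ give
\[
W_{t_1a_0}=-2\pi\ii,\qquad W_{t_3a_0}=0,\qquad W_{t_1t_1}=W_{a_0b_1}=G_2,\qquad W_{t_1b_1}=\pd_\Pi G_2.
\]
For $\vartheta=\sum_{n\in\Z+\delta}e^{2\pi\ii\Pi n^2}$, the equation becomes
\[
8\pi\ii\,\pd_\Pi^2\vartheta+12\,G_2\,\pd_\Pi\vartheta-3\,(\pd_\Pi G_2)\,\vartheta=0.
\]
This is the classical modular differential equation of weight $\frac12$ satisfied by the two theta constants.

\begin{thebibliography}{ABDKS24}

\bibitem[ABDKS24]{ABDKS24} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{KP integrability of non-perturbative differentials}, arXiv:2412.18592.

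\bibitem[BE12]{BE12} G.~Borot, B.~Eynard, \emph{Geometry of spectral curves and all order dispersive integrable system}, SIGMA 8 (2012), 100.

\bibitem[BPS12]{BPS12} A.~Buryak, H.~Posthuma, S.~Shadrin, \emph{A polynomial bracket for the Dubrovin--Zhang hierarchies}, J. Differential Geom. 92 (2012).

\bibitem[CL13]{CL13} G.~Carlet, J.~van de Leur, \emph{Hirota equations for the extended bigraded Toda hierarchy and the total descendent potential of $\C P^1$ orbifolds}, J. Phys. A 46 (2013).

\bibitem[CLPS23]{CLPS23} G.~Carlet, J.~van de Leur, H.~Posthuma, S.~Shadrin, \emph{Enumeration of hypermaps and Hirota equations for extended rationally constrained KP}, Commun. Number Theory Phys. 17 (2023).

\bibitem[Dub96]{Dub96} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem[DZ01]{DZ01} B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

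\bibitem[DZ04]{DZ04} B.~Dubrovin, Y.~Zhang, \emph{Virasoro symmetries of the extended Toda hierarchy}, Comm. Math. Phys. 250 (2004).

\bibitem[DNOPS18]{DNOPS18} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov, S.~Shadrin, \emph{Primary invariants of Hurwitz Frobenius manifolds}, Proc. Sympos. Pure Math. 100 (2018).

\bibitem[DOSS14]{DOSS14} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).

\bibitem[Eyn14]{Eyn14} B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014).

\bibitem[EM11]{EM11} B.~Eynard, M.~Mari\~no, \emph{A holomorphic and background independent partition function for matrix models and topological strings}, J. Geom. Phys. 61 (2011).

\bibitem[EO07]{EO07} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

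\bibitem[Fay73]{Fay73} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Giv01]{Giv01} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem[Giv03]{Giv03} A.~Givental, \emph{$A_{n-1}$ singularities and $n$KdV hierarchies}, Mosc. Math. J. 3 (2003).

\bibitem[GJZ23]{GJZ23} S.~Guo, C.~Ji, Q.~Zhang, \emph{A generalization of the Witten conjecture through spectral curve}, arXiv preprint, 2023.

\bibitem[GZ25a]{GZ25a} S.~Guo, Q.~Zhang, \emph{Cohomological field theory with vacuum and its Virasoro constraints}, arXiv:2502.18895.

\bibitem[GZ25b]{GZ25b} S.~Guo, Q.~Zhang, \emph{Virasoro constraints for topological recursion}, arXiv preprint, July 2025.

\bibitem[IT01]{IT01} T.~Ikeda, K.~Takasaki, \emph{Toroidal Lie algebras and Bogoyavlensky's $2+1$-dimensional equation}, Int. Math. Res. Not. (2001).

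\bibitem[KL03]{KL03} V.~Kac, J.~van de Leur, \emph{The $n$-component KP hierarchy and representation theory}, J. Math. Phys. 44 (2003).

\bibitem[Kon92]{Kon92} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).

\bibitem[Kri94]{Kri94} I.~Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. 47 (1994).

\bibitem[Mil07]{Mil07} T.~Milanov, \emph{Hirota quadratic equations for the extended Toda hierarchy}, Duke Math. J. 138 (2007).

\bibitem[MT08]{MT08} T.~Milanov, H.-H.~Tseng, \emph{The spaces of Laurent polynomials, Gromov--Witten theory of $\mathbb P^1$-orbifolds, and integrable hierarchies}, J. Reine Angew. Math. 622 (2008).

\bibitem[Mul84]{Mul84} M.~Mulase, \emph{Cohomological structure in soliton equations and Jacobian varieties}, J. Differential Geom. 19 (1984).

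\bibitem[Tak10]{Tak10} K.~Takasaki, \emph{Two extensions of 1D Toda hierarchy}, J. Phys. A 43 (2010).

\bibitem[Wit91]{Wit91} E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry 1 (1991).

\end{thebibliography}
\end{document}
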